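\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\La{\Lambda}
\def\om{\omega}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\EE{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\WW{\mathcal{W}}
\def\bc{\mathrm{bc}}
\def\per{\mathrm{per}}

\begin{document}

\title{A short proof of the phase transition for fully-connected bond percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dereudre proved that Bernoulli bond percolation on $\Z^d$ ($d\ge2$), conditioned to have a single open cluster, has a threshold $0<p^*(d)<1$. Below it every stationary infinite volume limit is empty. Above it some stationary limit is a Gibbs measure with one infinite cluster. We give a short, self-contained proof of this theorem and of the accompanying bounds on $p^*(d)$. Both regimes follow from one fact: opening a connected set of $k$ edges which touches the cluster costs a factor at most $p^{-k}$. The proof also shows that above the threshold no periodic limit has a vacuum part.
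\end{abstract}

\noindent{\it key words:} conditioned percolation, phase transition, DLR equations, lattice animals.

\section{Introduction}

In Bernoulli bond percolation on $\Z^d$ with parameter $p\in(0,1)$, the event that the open edges form a single cluster has probability zero. Dereudre \cite{D} studied two ways of conditioning on it. One can condition in a finite box and let the box grow, which gives a set $\LL_s(p)$ of stationary limits. One can also prescribe the local conditional laws, which gives a set $\G_s(p)$ of stationary Gibbs measures. His main theorem provides a number $0<p^*(d)<1$ separating two regimes:
\begin{itemize}
\item (subcritical regime) if $p<p^*(d)$, the vacuum is the only stationary limit, and there is no stationary Gibbs measure;
\item (supercritical regime) if $p>p^*(d)$, some stationary limit is a Gibbs measure, and so carries exactly one cluster.
\end{itemize}

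No stochastic monotonicity in $p$ is known for this model, and the proof in \cite{D} is thermodynamic. It constructs the pressure of a two-parameter model, shows that it is convex and independent of the boundary condition, and uses the specific entropy to show that periodic limits differ from the vacuum. It then obtains the DLR equations by approximating the non-local kernels. Finally it appeals to an extremal decomposition to find a Gibbs measure which is also a limit. We know of no other proof.

The proof below needs no pressure, second parameter, entropy or extremal decomposition. We ask only whether the logarithm of the partition function of a wired box is at most of the order of the surface of the box. If it is, the expected number of open edges in a box is of surface order, so their density is zero. If it is not, filling an empty box gains much more than it costs to connect the filling to the cluster, so large empty boxes are rare.

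Several ingredients are borrowed. Opening a grid of hyperplanes, applying the Burton--Keane argument \cite{BK} to this model, and comparing with the boundary cluster of Bernoulli percolation all appear in \cite{D}. Holes are excluded by filling them in the work of Duminil-Copin, Kozma and Yadin \cite{DKY} on supercritical self-avoiding walk; here Jensen's inequality replaces their Peierls argument. That uniqueness of the infinite cluster yields the DLR equations is known for the random cluster model \cite{G95,PV}. The estimates of Section~\ref{sec:bounds} adapt classical ones for the growth rate of lattice animals, due to Kesten and Delyon; see \cite{G,H,GP}. Our contribution is the surface order criterion, the direct estimates of Section~\ref{sec:threshold}, and the short derivation of the DLR equations.

Section~\ref{sec:model} contains the model, the results and an outline. All the estimates are in Section~\ref{sec:wired}, and Section~\ref{sec:proofs} assembles them. Statement numbers from \cite{D} refer to its arXiv version.

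\section{The fully-connected model}\label{sec:model}

\subsection{Description of the model}

Let $\EE$ be the set of nearest neighbour edges of $\Z^d$, $d\ge 2$. We identify a configuration with its set $\om\subset\EE$ of open edges, so the vacuum is $\emptyset$. A \emph{cluster} is a connected component of open edges; isolated vertices do not count. A set of edges is \emph{connected} if it has exactly one cluster, and $\A$ is the set of connected configurations. Two sets of edges \emph{touch} if they share a vertex. An event is \emph{local} if it depends on finitely many edges.

For $\La\subset\Z^d$, let $\EE_\La$ be the set of edges with both ends in $\La$. Put $\La_n=\{-n,\dots,n\}^d$, $\partial\La_n=\La_n\setminus\La_{n-1}$ and $\EE_n=\EE_{\La_n}$. Throughout the paper
$$x=\frac{p}{1-p}.$$

\medskip\noindent{\it Thermodynamic limits.} A boundary condition $\bc$ on $\La_n$ is a partition of $\partial\La_n$, some classes of which are marked. Each class is glued into one vertex. A configuration $\om\subset\EE_n$ is \emph{allowed} if its edges and the marked vertices together form exactly one connected component of the glued graph. For the \emph{periodic} boundary condition the graph is the torus $\T_n=(\Z/2n\Z)^d$, and the allowed configurations are the connected ones. (In \cite{D} the periodic condition is described by pairing opposite boundary vertices, and is used as a translation invariant measure. Accordingly we identify opposite boundary edges too.)

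In all cases $Q_n^\bc$ is Bernoulli percolation with parameter $p$ conditioned to be allowed. Thus it gives each allowed $\om$ a probability proportional to $x^{|\om|}$. The set $\LL(p)$ consists of the weak accumulation points of $(Q_n^{\bc(n)})_n$, over all sequences of boundary conditions, and $\LL_s(p)$ consists of its translation invariant elements. A \emph{periodic limit} is an accumulation point of $(Q_n^\per)_n$. Periodic limits exist by compactness, and they belong to $\LL_s(p)$.

\medskip\noindent{\it Gibbs measures.} On $\Z^d$, ``allowed'' means connected. A probability measure $P$ belongs to $\G(p)$ if $P(\A)=1$ and if, for every finite $\La\subset\Z^d$ and every $\alpha\subset E=\EE_\La$, almost surely
\begin{equation}\label{DLR}
P\big(\om\cap E=\alpha \,\big|\, \om\setminus E=\xi\big)\ \propto\ x^{|\alpha|}\,\mathbf 1_{\{\xi\cup\alpha\text{ is allowed}\}},
\end{equation}
the constant of proportionality depending on $\xi$ only. These are the DLR equations. The translation invariant elements of $\G(p)$ form the set $\G_s(p)$. By further conditioning, \eqref{DLR} then holds for every finite set $E$ of edges. It also holds for $Q_n^\bc$ and every set $E$ of edges of its graph.

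\subsection{Results}

The following statements contain Theorems 1, 2 and 3 of \cite{D}. The second is the main one.

\begin{theo}\label{th:connected}
Let $P\in\LL_s(p)$. Then $P$-almost surely $\om$ is empty or is a single infinite cluster.
\end{theo}

\begin{theo}\label{th:main}
For every $d\ge2$ there is $p^*(d)\in(0,1)$ with the following properties.
\begin{itemize}
\item If $p>p^*(d)$, every periodic limit belongs to $\G_s(p)$. In particular there is $P\in\LL_s(p)\cap\G_s(p)$ with $P(\A)=1$.
\item If $p<p^*(d)$, then $\G_s(p)=\emptyset$ and $\LL_s(p)=\{\delta_\emptyset\}$.
\end{itemize}
\end{theo}

The first item is slightly stronger than in \cite{D}, where a periodic limit may still give positive probability to the vacuum.

Let $p_c(d)$ be the threshold of Bernoulli bond percolation on $\Z^d$. We use the classical fact that $0<p_c(d)<1$ \cite{G}. For $q\in(0,1)$ set
$$\varphi(q)=q\,(1-q)^{(1-q)/q}.$$

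\begin{theo}\label{th:bounds}
For every $d\ge2$,
$$\varphi\Big(\frac1{2d-1}\Big)\le\frac{p^*(d)}{1-p^*(d)}\le\varphi\big(p_c(d)\big).$$
\end{theo}

The upper bound is the one proved in \cite{D}; the statement of Theorem 3 there has $-\log p_c(d)$ in place of $\log p_c(d)$, which is weaker. Since $p_c(2)=1/2$, we get $4/31\le p^*(2)\le1/5$. Since $\varphi(q)\sim q/e$ as $q\to0$ and $p_c(d)\sim1/(2d)$, we get $p^*(d)\sim e^{-1}p_c(d)$ as $d\to\infty$. We do not revisit the separate uniqueness theorem of \cite{D} for $d=2$ and $p\ge1/2$.

\subsection{Main tools and ideas}

Opening the boundary of a box has a cost which is exponential in its surface. Once the boundary is open, the inside is an independent wired model, with partition function $W_m(x)$. We define the threshold by
\begin{equation}\label{xstar}
x^*=\sup\big\{x>0:\ \log W_m(x)=O(m^{d-1})\text{ as }m\to\infty\big\}.
\end{equation}
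The polynomial $W_m$ has non-negative coefficients, so the condition in \eqref{xstar} holds for all $x<x^*$ and fails for all $x>x^*$. No other monotonicity is needed.

Each regime then follows from one exponential moment and Jensen's inequality. Below $x^*$ we take a moment of the number of open edges in a box. Above $x^*$ we take a moment of the number of empty boxes in the torus. The second estimate shows that a periodic limit is almost surely non-empty, so the limit itself is the required Gibbs measure.

\section{The wired box and its applications}\label{sec:wired}

\subsection{Two elementary lemmas}

For $m\ge1$, split $\EE_m$ into the set $I_m$ of edges with an end in $\La_{m-1}$ and the set $\Gamma_m$ of edges with both ends in $\partial\La_m$. Since $d\ge2$, the set $\Gamma_m$ is connected and its vertex set is $\partial\La_m$. Also $|\Gamma_m|=O(m^{d-1})$. Define
$$\WW_m=\{\eta\subset I_m:\ \eta\cup\Gamma_m\text{ is connected}\},\qquad W_m(x)=\sum_{\eta\in\WW_m}x^{|\eta|}.$$
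The \emph{wired law} gives probability $x^{|\eta|}/W_m(x)$ to each $\eta\in\WW_m$. Note that $\emptyset\in\WW_m$, so $W_m\ge1$.

In the two lemmas below, $P$ is a measure $Q_n^\bc$ or an element of $\LL(p)\cup\G(p)$. We write $T_\Gamma$ for the event that $\om$ touches $\Gamma$.

\begin{lemm}[opening]\label{lem:open}
For every finite connected set $\Gamma$ of edges and every measurable $f\ge0$,
$$E_P\big[f(\om\cup\Gamma);\,T_\Gamma\big]\le p^{-|\Gamma|}\,E_P\big[f(\om);\,\Gamma\subset\om\big].$$
\end{lemm}

\begin{proof}
Suppose first that $P$ satisfies \eqref{DLR}, and condition on $\xi=\om\setminus\Gamma$. If $T_\Gamma$ has positive conditional probability, then some allowed configuration touches $\Gamma$ and equals $\xi$ outside $\Gamma$. Hence $\xi\cup\Gamma$ is allowed. The conditional law on $\Gamma$ is then Bernoulli percolation conditioned on an event containing the all-open configuration, so $P(\Gamma\subset\om\mid\xi)\ge p^{|\Gamma|}$. In all cases, therefore,
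$$P(T_\Gamma\mid\xi)\le p^{-|\Gamma|}P(\Gamma\subset\om\mid\xi).$$
Multiply by $f(\xi\cup\Gamma)$ and integrate.

For $P\in\LL(p)$, the inequality passes to the limit when $f$ is local. It compares two finite measures, so it extends to all $f\geq 0$.
\end{proof}

\begin{lemm}[decoupling]\label{lem:markov}
Under $P$, conditionally on $\Gamma_m\subset\om$, the set $\om\cap I_m$ has the wired law and is independent of $\om\setminus I_m$. (For $P=Q_n^\bc$ we assume $n>m$.)
\end{lemm}

\begin{proof}
The edges of $I_m$ meet the other edges only at vertices of $\partial\La_m$, and $\Gamma_m$ joins all these vertices. So if $\Gamma_m\subset\om$, then $\om$ is allowed if and only if $\om\setminus I_m$ is allowed and $\om\cap I_m\in\WW_m$. Now apply \eqref{DLR} with $E=I_m$. The resulting identities for local events pass to weak limits.
\end{proof}

\subsection{Connectivity properties}

\begin{lemm}\label{lem:finite}
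If $P\in\LL_s(p)\cup\G_s(p)$, then almost surely there is no finite cluster.
\end{lemm}

\begin{proof}
Fix a finite connected set $C$ and an edge $e\notin C$. The local event ``$C$ is a cluster and $e$ is open'' is null under Gibbs measures, and under $Q_n^\bc$ for $n$ large. So it is null under $P$. The event $\{\om=C\}$ is also null, because its infinitely many translates are disjoint and equally likely. There are countably many pairs $(C,e)$.
\end{proof}

The next proof is the classical one \cite{NS,BK}, with Lemma~\ref{lem:open} in place of finite energy.

\begin{prop}\label{prop:unique}
If $P\in\LL_s(p)$, then almost surely there is at most one cluster.
\end{prop}

\begin{proof}
All clusters are infinite by Lemma~\ref{lem:finite}. Let $N$ be their number and write $\om^m=\om\cup\EE_m$. By Lemma~\ref{lem:open}, for every event $F$,
\begin{equation}\label{insert}
P\big(T_{\EE_m},\ \om^m\in F\big)\le p^{-|\EE_m|}P(F).
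\end{equation}

{\it Finitely many clusters.} Let $H=\{2\le N<\infty\}$, and fix $m$ and $\varepsilon>0$. Choose a local event $H'$ with $P(H\triangle H')\le\varepsilon$. Since $H$ and $P$ are translation invariant, we may translate $H'$ so that it does not depend on $\EE_m$. If $\om\in H$ and $\om^m\notin H$, then $\om\in H\setminus H'$ or $\om^m\in H'\setminus H$. By \eqref{insert},
$$P\big(T_{\EE_m},\ \om\in H,\ \om^m\notin H\big)\le\big(1+p^{-|\EE_m|}\big)\varepsilon,$$
so this event is null. But every $\om\in H$ belongs to it as soon as all the clusters meet $\La_m$. Hence $P(H)=0$.

{\it Infinitely many clusters.} Call a box a \emph{trifurcation} if all its edges are open and deleting its vertices leaves at least three infinite pieces of its cluster. If three clusters of $\om$ meet $\La_m$, then $\La_m$ is a trifurcation of $\om^m$. So if $P(N=\infty)>0$, then by \eqref{insert} some $\La_m$ is a trifurcation with probability $t>0$.

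For large $r$, place at least $cr^d$ disjoint translates of $\La_m$ in $\La_{r-1}$, where $c=c(m,d)>0$. In the graph $\om\cap\EE_r$, contract to a point each of these translates which is a trifurcation. Take a spanning tree of each component, and keep only the edges lying on tree paths between vertices of $\partial\La_r$. We obtain a forest whose leaves are in $\partial\La_r$. Each contracted point is joined to three vertices of $\partial\La_r$ which it separates from one another, so it has degree at least three in this forest. A finite forest has no more such vertices than leaves. Taking expectations gives $tcr^d\le|\partial\La_r|$, which is false for large $r$.
\end{proof}

\subsection{DLR equations}

\begin{prop}\label{prop:DLR}
A periodic limit $P$ with $P(\A)=1$ belongs to $\G_s(p)$.
\end{prop}

\begin{proof}
Fix a finite $\La\subset\Z^d$ and put $E=\EE_\La$. For a configuration $\xi$ outside $E$, let $S(\xi)$ be the set of vertices of $\La$ which belong to an edge of $\xi$. Say that $\alpha\subset E$ \emph{links} $\xi$ if $S(\xi)\ne\emptyset$ and one cluster of $\xi\cup\alpha$ contains both $S(\xi)$ and $\alpha$. If $\alpha$ links $\xi$, then
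\begin{equation}\label{link}
\xi\cup\alpha\text{ is connected}\iff\text{every cluster of $\xi$ meets }\La.
\end{equation}
Indeed, a cluster of $\xi$ which meets $\La$ is attached to $S(\xi)$, while one which misses $\La$ remains a separate cluster of $\xi\cup\alpha$. The right side of \eqref{link} does not involve $\alpha$.

Fix distinct $\alpha,\beta\subset E$. For $r$ such that $\La\subset\La_{r-1}$, let $U_r$ be the local event that both $\alpha$ and $\beta$ link $\xi\cap\EE_r$. On $U_r$ they both link $\xi$. So on a large torus, by \eqref{link}, $\xi\cup\alpha$ is allowed if and only if $\xi\cup\beta$ is. Write $\xi=\om\setminus E$. For every local event $F$ and all large $n$, we obtain
$$x^{-|\alpha|}Q_n^\per\big(\om\cap E=\alpha,\ \xi\in F\cap U_r\big)=x^{-|\beta|}Q_n^\per\big(\om\cap E=\beta,\ \xi\in F\cap U_r\big).$$
These events are local, so the same identity holds for $P$. With $\pi_\alpha(\xi)=P(\om\cap E=\alpha\mid\xi)$, this means that
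\begin{equation}\label{ratio}
x^{-|\alpha|}\pi_\alpha(\xi)=x^{-|\beta|}\pi_\beta(\xi)\qquad\text{almost surely on }\textstyle\bigcup_r U_r.
\end{equation}

By Lemma~\ref{lem:finite}, $\xi\neq\emptyset$ almost surely. Suppose that $\xi\cup\alpha$ and $\xi\cup\beta$ are both connected. Since $\alpha$ or $\beta$ is non-empty, $S(\xi)\ne\emptyset$, and so both link $\xi$. Finitely many finite paths witness this, so $\xi\in U_r$ for some $r$. Thus \eqref{ratio} applies to any two allowed fillings of $E$. Finally, $\pi_\alpha(\xi)=0$ almost surely when $\xi\cup\alpha\notin\A$, because $P(\A)=1$. This proves \eqref{DLR}.
\end{proof}

\subsection{Existence of the threshold}\label{sec:threshold}

Recall the definition \eqref{xstar} of $x^*$.

\begin{prop}\label{prop:sub}
If $x<x^*$ and $P\in\LL_s(p)\cup\G_s(p)$, then $P=\delta_\emptyset$.
\end{prop}

\begin{proof}
Fix $y\in(x,x^*)$ and let $N_m=|\om\cap I_m|$. By Lemma~\ref{lem:finite}, $N_m=0$ almost surely outside $T_{\Gamma_m}$. Lemmas~\ref{lem:open} and~\ref{lem:markov} give
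$$E_P\big[(y/x)^{N_m}\big]\le1+p^{-|\Gamma_m|}\,\frac{W_m(y)}{W_m(x)}\le e^{O(m^{d-1})}.$$
By Jensen's inequality, $E_P[N_m]=O(m^{d-1})$. But $I_m$ contains at least $(2m-1)^d$ translates of any given edge $e$. By stationarity, $P(e\in\om)=0$.
\end{proof}

\begin{prop}\label{prop:super}
For every $p\in(0,1)$, every periodic limit $P$ and every $m\ge1$,
\begin{equation}\label{hole}
P(\om\cap I_m=\emptyset)\,\log W_m(x)\le|\Gamma_m|\log(1/p)+\log2.
\end{equation}
Consequently, if $x>x^*$, then $P(\om=\emptyset)=0$.
\end{prop}

\begin{proof}
Fix $m$ and write $W=W_m(x)$. For $n>m$ put $k=\lfloor n/m\rfloor$, and consider in $\T_n$ the $K=k^d$ boxes $z+\La_m$ with $z\in\{0,2m,\dots,2m(k-1)\}^d$. The sets $z+I_m$ are disjoint. Let $\Gamma$ be the set of all the other edges of $\T_n$. It is the edge set induced by a union of coordinate hyperplanes in all $d\ge2$ directions, so it is connected, and it contains every $z+\Gamma_m$. As $n\to\infty$,
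\begin{equation}\label{grid}
|\Gamma|/K\longrightarrow d(2m)^d-|I_m|\le|\EE_m|-|I_m|=|\Gamma_m|.
\end{equation}

Let $V$ be the number of boxes for which $\om\cap(z+I_m)=\emptyset$. It does not depend on the edges of $\Gamma$. We bound the expectation of $W^V$ under $Q_n^\per$.

Given $\Gamma\subset\om$, the boxes are independent and wired by Lemma~\ref{lem:markov}, so each is empty with probability $1/W$. By Lemma~\ref{lem:open},
$$E\big[W^V;\,T_\Gamma\big]\le p^{-|\Gamma|}\Big(W\cdot\frac1W+1-\frac1W\Big)^K\le p^{-|\Gamma|}\,2^K.$$

A connected configuration which does not touch $\Gamma$ lies in a single set $z+I_m$. The total weight $\sum x^{|\om|}$ of such configurations is at most $K(1+x)^{|I_m|}$. The connected configurations containing $\Gamma$ have total weight $x^{|\Gamma|}W^K\ge p^{|\Gamma|}W^K$. Since $V\le K$, for large $n$ we get
$$E\big[W^V;\,T_\Gamma^c\big]\le p^{-|\Gamma|}K(1+x)^{|I_m|}\le p^{-|\Gamma|}\,2^K.$$

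Adding the two bounds and applying Jensen's inequality,
$$E[V]\log W\le|\Gamma|\log(1/p)+(K+1)\log2.$$
By translation invariance, $E[V]=K\,Q_n^\per(\om\cap I_m=\emptyset)$. Divide by $K$, let $n\to\infty$ along the subsequence defining $P$, and use \eqref{grid}. This gives \eqref{hole}.

In particular $P(\om=\emptyset)\log W_m(x)=O(m^{d-1})$. If $x>x^*$, the sequence $m^{1-d}\log W_m(x)$ is unbounded, so $P(\om=\emptyset)=0$.
\end{proof}

\subsection{Lower and upper bounds}\label{sec:bounds}

\begin{prop}\label{prop:bounds}
We have $\varphi\big(1/(2d-1)\big)\le x^*\le\varphi\big(p_c(d)\big)$.
\end{prop}

\begin{proof}
For $\eta\in\WW_m$, let $b(\eta)$ be the number of edges of $I_m\setminus\eta$ which touch $\eta\cup\Gamma_m$. Under Bernoulli percolation $\P_q$, let $C$ be the set of open edges of $I_m$ joined to $\partial\La_m$ by open paths in $I_m$. Then $C\in\WW_m$ and $\P_q(C=\eta)=q^{|\eta|}(1-q)^{b(\eta)}$. Hence
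\begin{equation}\label{one}
\sum_{\eta\in\WW_m}q^{|\eta|}(1-q)^{b(\eta)}=1\qquad\text{for all }q\in(0,1).
\end{equation}

{\it Lower bound.} Build $\eta$ one edge at a time, keeping its union with $\Gamma_m$ connected. Initially $b(\emptyset)\le|\partial\La_m|$. Each step removes one edge from those counted by $b$ and adds at most $2d-1$. So $b(\eta)\le|\partial\La_m|+(2d-2)|\eta|$, and \eqref{one} gives
$$W_m\big(q(1-q)^{2d-2}\big)\le(1-q)^{-|\partial\La_m|}.$$
Thus $x^*\ge q(1-q)^{2d-2}$ for every $q$. Take $q=1/(2d-1)$.

{\it Upper bound.} Differentiating \eqref{one} in $q$ gives $E_q[b(C)]=\frac{1-q}{q}E_q|C|$. By Jensen's inequality,
$$\log W_m(x)=\log E_q\Big[(x/q)^{|C|}(1-q)^{-b(C)}\Big]\ge E_q|C|\cdot\log\frac{x}{\varphi(q)}.$$
Let $q>p_c(d)$, so that the origin is in an infinite cluster with probability $\theta(q)>0$. Every vertex of $\La_{m-1}$ in an infinite cluster is an end of an edge of $C$, so $E_q|C|\ge\theta(q)|\La_{m-1}|/2$. For $x>\varphi(q)$, it follows that $\log W_m(x)$ is at least of order $m^d$. Hence $x^*\le\varphi(q)$. Let $q$ decrease to $p_c(d)$.
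\end{proof}

\section{Proofs of main results}\label{sec:proofs}

{\it Theorem~\ref{th:connected}.} Combine Lemma~\ref{lem:finite} and Proposition~\ref{prop:unique}.

\medskip\noindent{\it Theorem~\ref{th:main}.} By Proposition~\ref{prop:bounds}, $0<x^*<\infty$. Set $p^*(d)=x^*/(1+x^*)\in(0,1)$.

Let $p>p^*(d)$ and let $P$ be a periodic limit. Then $P\in\LL_s(p)$, and $P(\om=\emptyset)=0$ by Proposition~\ref{prop:super}. Theorem~\ref{th:connected} gives $P(\A)=1$, and Proposition~\ref{prop:DLR} gives $P\in\G_s(p)$.

Let $p<p^*(d)$. By Proposition~\ref{prop:sub}, $\LL_s(p)\cup\G_s(p)\subset\{\delta_\emptyset\}$. The set $\LL_s(p)$ contains the periodic limits, so it equals $\{\delta_\emptyset\}$. Since $\delta_\emptyset(\A)=0$, the set $\G_s(p)$ is empty.

\medskip\noindent{\it Theorem~\ref{th:bounds}.} This is Proposition~\ref{prop:bounds}, because $p^*(d)/(1-p^*(d))=x^*$. \qed

\begin{thebibliography}{99}

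\bibitem{BK} R.~M. Burton and M.~Keane. Density and uniqueness in percolation. {\it Comm. Math. Phys.} 121 (1989), 501--505.

\bibitem{D} D.~Dereudre. Fully-connected bond percolation on $\Z^d$. {\it Probab. Theory Related Fields} 183 (2022), 547--579. arXiv:2102.06446.

\bibitem{DKY} H.~Duminil-Copin, G.~Kozma and A.~Yadin. Supercritical self-avoiding walks are space-filling. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 315--326.

\bibitem{GP} A.~Georgakopoulos and C.~Panagiotis. On the exponential growth rates of lattice animals and interfaces, parts I and II. arXiv:1908.03426 and arXiv:2107.06272.

\bibitem{G95} G.~Grimmett. The stochastic random-cluster process and the uniqueness of random-cluster measures. {\it Ann. Probab.} 23 (1995), 1461--1510.

\bibitem{G} G.~Grimmett. {\it Percolation}, second edition. Springer, 1999.

\bibitem{H} A.~Hammond. Critical exponents in percolation via lattice animals. {\it Electron. Commun. Probab.} 10 (2005), 45--59.

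\bibitem{NS} C.~M. Newman and L.~S. Schulman. Infinite clusters in percolation models. {\it J. Stat. Phys.} 26 (1981), 613--628.

\bibitem{PV} C.-E. Pfister and K.~Vande Velde. Almost sure quasilocality in the random cluster model. {\it J. Stat. Phys.} 79 (1995), 765--774.

\end{thebibliography}

\end{document}
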